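\documentclass[reqno,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{THEalpha}{Theorem}
\renewcommand{\theTHEalpha}{\Alph{THEalpha}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{ex}[Lem]{Example}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}

\title[Linearization without a Diophantine condition]{Simultaneous linearization of commuting nearly integrable maps without a Diophantine condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\cF$ be a smooth nearly integrable twist map of the cylinder with the intersection property, and let $\cK$ be a commuting $C^2$ diffeomorphism. We prove that either the two maps have a common periodic point, or one smooth change of coordinates makes both integrable. The size allowed for the perturbation does not depend on $\cK$. This extends a theorem of Chen, Damjanovi\'c and Petkovi\'c from Diophantine to all irrational rotation numbers and removes its semi-conjugacy hypothesis. We prove an analogous result for exact symplectic maps in every dimension. The method also shows that nearly integrable symplectic maps whose periodic orbits all fill tori are smoothly integrable, and it gives a partial result for twist maps far from integrable.
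\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the rigidity that a symmetry imposes on a nearly integrable map. Let $\bA=\TT^d\times\RR^d$, where $\TT=\RR/\ZZ$. For $\nu:\RR^d\to\RR^d$ and $\alpha\in\RR^d$ put
\[U_\nu(x,y)=(x+\nu(y),y),\qquad T_\alpha(x,y)=(x+\alpha,y).\]
We fix a smooth diffeomorphism $\omega$ of $\RR^d$ and consider perturbations $\cF$ of $\cF_0=U_\omega$. A typical perturbation breaks the resonant tori of $\cF_0$, so it cannot be conjugated back to $\cF_0$.

Chen, Damjanovi\'c and Petkovi\'c \cite{CDP} showed that a commuting map $\cK$ can prevent this. Their theorem, which is the closest earlier work, is for $d=1$. It assumes that $\cF$ has the intersection property, that $\alpha$ is Diophantine, that $\cK$ is Lipschitz semi-conjugate to the rotation by $\alpha$, and that $(\cF,\cK)$ is close to $(\cF_0,T_\alpha)$ in a norm depending on $\alpha$. It concludes that the two pairs are smoothly conjugate. H\"older semi-conjugacies of arbitrary exponent and higher dimensions are left open in \cite[Remark 6.2 and Appendix B]{CDP}.

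Diophantine conditions are usual in this subject. They appear in the work of Moser \cite{Mo} and Fayad--Khanin \cite{FKh} on commuting circle maps, of Fayad--Krikorian \cite{FKr} on pseudo-rotations, and of Damjanovi\'c--Fayad--Saprykina \cite{DFS} on parabolic affine actions. This suggests the following question.

\medskip\noindent\textbf{Question.} \emph{Exactly which commuting maps $\cK$ force $\cF$ to be smoothly integrable?}
\medskip

On the cylinder we find that it is enough for the two maps to have no common periodic point. No arithmetic condition is involved.

\subsection{Statement of results}
All maps of $\bA$ are homotopic to the identity and come with a lift to $\RR^{2d}$, denoted by the same letter. Two maps \emph{commute} if their lifts do. We write $\pi_1(x,y)=x$.

Fix an open ball $D\subset\RR^d$ (a bounded interval if $d=1$) and $\delta>0$. Let $D_s$ be the $s$-neighborhood of $D$, and let $\bA_s=\TT^d\times D_s$. In Theorems \ref{A}--\ref{C}, $\cF$ is a $C^\infty$ diffeomorphism of $\bA$ with
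\begin{equation}\label{small}
\|\cF-\cF_0\|_{C^\mu(\bA_\delta)}<\vep_0,
\end{equation}
where $\mu$ is an integer depending only on $d$. Since \eqref{small} says nothing about $\cF$ outside $\bA_\delta$, we require
\begin{equation}\label{conf}
\cK(\bA_{\delta/2})\subset\bA_\delta.
\end{equation}
We call $(\cF,\cK)$ \emph{simultaneously integrable} if there are a $C^\infty$ diffeomorphism $H$ of $\bA$, with $H(\TT^d\times D)\subset\bA_\delta$, and a map $\beta:D\to\RR^d$ such that
\[H^{-1}\circ\cF\circ H=\cF_0,\qquad H^{-1}\circ\cK\circ H=U_\beta\qquad\text{on }\TT^d\times D.\]
For $d=1$ and $\eta>0$, the \emph{$\eta$-intersection property} means that every smooth graph over $\TT$ in $\bA_\delta$ of slope at most $\eta$ meets its image. This is the property used in \cite{CDP}, with the closeness to horizontal circles made explicit.

\begin{THEalpha}\label{A}
Let $d=1$ and $\eta>0$. There is $\vep_0=\vep_0(\omega,D,\delta,\eta)>0$ with the following property. Let $\cF$ satisfy \eqref{small} and the $\eta$-intersection property. Let $\cK$ be any $C^2$ diffeomorphism that commutes with $\cF$ and satisfies \eqref{conf}. Then at least one of the following holds:
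\begin{enumerate}
\item[(i)] $\cF$ and $\cK$ have a common periodic point in $\bA_\delta$;
\item[(ii)] $(\cF,\cK)$ is simultaneously integrable.
\end{enumerate}
If $\cK$ has no periodic point in $\bA_\delta$, then $U_\beta=T_\alpha$ for an irrational constant $\alpha$.
\end{THEalpha}

\begin{Rem}
Suppose that $\cK$ is $C^0$-close to $T_\alpha$. Then \eqref{conf} holds, and commutation on the cylinder implies commutation of the lifts. A semi-conjugacy to an irrational rotation excludes periodic points and identifies the constant $\beta$. So Theorem \ref{A} gives the conclusion of \cite[Theorem A]{CDP} for \emph{every irrational $\alpha$} and \emph{every continuous semi-conjugacy}, with $\mu$ and $\vep_0$ independent of $\alpha$.
\end{Rem}

For higher dimensions, call a point $z$ \emph{$\cK$-resonant} if its forward $\cK$-orbit stays in $\bA_\delta$ and the sequence $m\cdot\pi_1\cK^n(z)-nj$, $n\ge0$, is bounded for some $m\in\ZZ^d\setminus\{0\}$ and $j\in\ZZ$. Call $\alpha\in\RR^d$ \emph{non-resonant} if $m\cdot\alpha\notin\ZZ$ for all $m\in\ZZ^d\setminus\{0\}$.

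\begin{THEalpha}\label{B}
Let $d\ge1$, let $\omega$ be a gradient, and let $L>0$. There is $\vep_0=\vep_0(\omega,D,\delta,L)>0$ with the following property. Let $\cF$ be exact symplectic and satisfy \eqref{small}. Let $\cK$ be a continuous map that commutes with $\cF$, satisfies \eqref{conf} and is $L$-Lipschitz on $\bA_\delta$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] some periodic point of $\cF$ is $\cK$-resonant;
\item[(ii)] $(\cF,\cK)$ is simultaneously integrable.
\end{enumerate}
If no point is $\cK$-resonant, then $U_\beta=T_\alpha$ for a non-resonant constant $\alpha$.
\end{THEalpha}

The last sentence applies, for example, if all $\cK$-orbits that stay in $\bA_\delta$ have the same non-resonant rotation vector. The map $\cK$ need not be symplectic.

The proof also gives a statement about a single map.

\begin{THEalpha}\label{C}
Let $d\ge1$ and let $\omega$ be a gradient. There is $\vep_0=\vep_0(\omega,D,\delta)>0$ with the following property. Let $\cF$ be exact symplectic and satisfy \eqref{small}. Suppose that every point of $\bA_\delta$ fixed by an iterate $\cF^q$ lies on an embedded topological $d$-torus of points fixed by $\cF^q$. Then $H^{-1}\circ\cF\circ H=\cF_0$ on $\TT^d\times D$ for a $C^\infty$ diffeomorphism $H$ of $\bA$.
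\end{THEalpha}

In the three theorems, $\|H-\id\|_{C^1}$ tends to zero with $\vep_0$.

Our last result has no smallness assumption. A \emph{twist map} is a diffeomorphism of $\bA$ given by a $C^\infty$ generating function $S(x,x')$ that is invariant under diagonal integer translations and has $\partial_{12}S$ uniformly negative definite. It has \emph{no conjugate points} if $\partial_y\pi_1\cF^n$ is invertible everywhere for all $n\ne0$.

Such maps have a continuous foliation by invariant graphs \cite{CS,Ar1}, and their periodic points fill smooth tori that are accumulated by KAM tori \cite{Ar2}; see \cite{AABZ} for flows. Whether they are smoothly integrable is an open problem \cite{Ar2,ASZ}. They satisfy the hypothesis on periodic points in Theorem \ref{C}, which therefore solves this problem in the nearly integrable case.

\begin{THEalpha}\label{D}
Let $\cF$ be a twist map.
\begin{enumerate}
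\item[(a)] If $\cF$ has no conjugate points, then each of its periodic tori has an invariant neighborhood on which $\cF$ is $C^\infty$-conjugate to $(x,y)\mapsto(x+y,y)$.
\item[(b)] Let $d=1$. Suppose that $\cF$ commutes with a symplectic $C^2$ diffeomorphism $\cK$ and has no periodic point in common with it. Then $\cF$ has no conjugate points. Moreover, an open dense set containing all periodic points of $\cF$ is a union of annuli on each of which $\cF$ and $\cK$ are simultaneously $C^\infty$-conjugate to $(x,y)\mapsto(x+y,y)$ and to some $U_\beta$.
\end{enumerate}
\end{THEalpha}

\subsection{Remarks on our assumptions and method}
If $(\cF,\cK)$ is conjugate to $(\cF_0,T_\alpha)$ on an annulus and $\alpha$ is irrational, then on that annulus $\cF$ has the intersection property and $\cK$ has no periodic point. So the hypotheses of Theorem \ref{A} are necessary, apart from the margin between $D$ and $D_\delta$. The range of $\alpha$ in Theorems \ref{A} and \ref{B} is optimal by Example \ref{ex1}.

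Two points remain open. We do not know whether $\vep_0$ can be made independent of $L$ when $d\ge2$. Nor can we show that the open set in Theorem \ref{D}(b) is the whole cylinder. We make no attempt to optimize $\mu$.

In \cite{CDP}, following Moser, the linearized equation is solved for $\cK$, which requires dividing by $e^{2\pi im\alpha}-1$. We solve it for $\cF$ instead. The divisors $e^{2\pi im\cdot\omega(y)}-1$ then vanish on hypersurfaces, but they vanish transversally. Division is therefore harmless once the resonant Fourier coefficients of the perturbation are known to be of higher order.

The map $\cK$ is used to prove this last fact. It acts on the periodic points of $\cF$ of each given type, and an action without resonances cannot leave a gap among them. In dimension one this follows from the Denjoy--Schwartz argument \cite{Sch}. In higher dimension we give a quantitative substitute.

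That periodic tori constrain resonant coefficients goes back to Poincar\'e, and it is used quantitatively for billiards in \cite{ADK}. The construction of periodic points in the symplectic case is that of Birkhoff and Lewis \cite{BL}. The rescaling in Theorem \ref{D} comes from \cite{AABZ,Ar2}.

\subsection{Structure of this paper}
Section \ref{s2} contains examples and Section \ref{s3} the tools. Section \ref{s4} studies the action of $\cK$ on periodic points. Sections \ref{s5} and \ref{s6} carry out one step of the iteration. Theorems \ref{A}--\ref{C} are proved in Section \ref{s7}, and Theorem \ref{D} in Section \ref{s8}.

\section{Examples of non-integrable maps}\label{s2}
Here $\omega(y)=y$ and $\vep>0$ is arbitrarily small. The first two examples are variants of those in \cite{CDP}.

\begin{ex}\label{ex1}
Let $m\cdot\alpha\in\ZZ$ with $m\ne0$, and let $w\in D$ be rational. Replacing $m$ by a multiple, assume that $m\cdot w\in\ZZ$. The exact symplectic map
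\[\cF(x,y)=(x+y',y'),\qquad y'=y+\vep m\sin(2\pi m\cdot x),\]
commutes with $T_\alpha$. The point $(0,w)$ is periodic. Along its orbit, $D\cF$ acts on the span of $(m,0)$ and $(0,m)$ by the hyperbolic matrix $\left(\begin{smallmatrix}1+c&1\\c&1\end{smallmatrix}\right)$, where $c=2\pi\vep|m|^2$. Hence $\cF$ is not differentiably conjugate to $\cF_0$ on any invariant open set containing $(0,w)$. So the results fail for every resonant $\alpha$.
\end{ex}

\begin{ex}
The map $(x+y,y+\vep)$ commutes with every $T_\alpha$ and has no periodic point. So neither the intersection property nor exactness can be dropped.
\end{ex}

\begin{ex}
For $d=1$, the periodic points of $(x+y+\vep\sin2\pi x,y)$ fill circles, since $\partial_y\pi_1\cF^q>0$. Yet the fixed point $(0,0)$ has the eigenvalue $1+2\pi\vep$. So Theorem \ref{C} fails for general non-symplectic maps. In Theorem \ref{A} this second obstruction must also be removed by $\cK$.
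\end{ex}

\section{Preliminaries}\label{s3}
\subsection{Conventions}
We prove Theorems \ref{A}, \ref{B} and \ref{C} together and refer to \emph{cases} (A), (B), (C). In cases (A) and (B) we assume that alternative (i) fails. In case (C), statements about $\cK$ are to be ignored. We call (B) and (C) the symplectic cases.

Constants $C$, $C_r$ depend only on $d,\omega,D,\delta,\eta,L$, and on $r$ where indicated. The letter $b$ denotes exponents depending only on $d$. Given a large parameter $N$, we write $X\lesssim Y$ for $X\le CN^bY$.

The $C^r$ norms on $\bA_\rho$ and on $\bA$ are $\|\cdot\|_{r,\rho}$ and $\|\cdot\|_r$. We write $e(\theta)=e^{2\pi i\theta}$, $v=\sum_m\hat v_m(y)e(m\cdot x)$ and $[v]=\hat v_0$. We say that $v$ has \emph{degree} at most $N$ if $\hat v_m=0$ for $|m|>N$. The Hamiltonian field of $g$ is $X_g=(\partial_yg,-\partial_xg)$.

\subsection{Smoothing and composition}
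We use the standard interpolation, product and composition inequalities \cite{Ha}, uniformly for $0\le\rho\le\delta$. In particular $\|v\|_{1,\rho}^2\le C\|v\|_{0,\rho}\|v\|_{2,\rho}$, and
\begin{equation}\label{comp}
\|(\id+a)\circ(\id+a')-\id\|_{C^r}\le C_r(\|a\|_{C^r}+\|a'\|_{C^r})
\end{equation}
when $a$ and $a'$ have bounded $C^1$ norms.

Given $v$ on $\bA_\rho$, extend it by Stein's operator \cite[Chapter VI]{St}. Convolve at scale $1/N$ with a kernel whose Fourier transform is smooth, supported in the unit ball and equal to $1$ near $0$. Then multiply by a fixed cutoff in $y$ equal to $1$ on $D_\delta$. The result $S_Nv$ has degree at most $N$, is supported in $\bA_{2\delta}$, and satisfies
\begin{equation}\label{smooth}
\|S_Nv\|_r\le C_rN^r\|v\|_{0,\rho}\quad(r\ge0),\qquad\|v-S_Nv\|_{2,\rho}\le C_rN^{2-r}\|v\|_{r,\rho}\quad(r\ge3).
\end{equation}

We write $v=\cO(M)$ if $\|v\|_r\le C_rN^rM$ for all $r\ge0$. All such functions below are compactly supported. A frequency map $\nu$ is \emph{admissible} if $\nu-\omega$ is supported in $D_{2\delta}$,
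\[\|\nu-\omega\|_2\le\eta_0,\qquad\|\nu-\omega\|_r\le B_rN^{r-2}\quad(r\ge2),\]
and $\nu$ is a gradient in the symplectic cases. The constants $B_r$ are fixed in Lemma \ref{trunc}. The small constant $\eta_0\le\delta/8$ is chosen so that:
\begin{itemize}
\item $\nu$ is a diffeomorphism, $\nu^{-1}$ has uniform $C^2$ bounds on bounded sets, and $\nu^{-1}(\omega(D))\subset D_{\delta/4}$;
\item a map $\Phi$ with $\|\Phi-\id\|_1\le\eta_0$ is a $2$-bi-Lipschitz diffeomorphism and, in case (A), takes graphs of slope at most $\eta_0$ to graphs of slope at most $\eta$.
\end{itemize}
By the chain rule, the estimate $\cO(M)$ is preserved by composition with $\nu^{\pm1}$ or $U_\nu$, and by multiplication by $D\nu$. By Gronwall's inequality after rescaling by $N$, the time-one map of a vector field $h=\cO(M)$ with $M\le1/N$ satisfies
\begin{equation}\label{flow}
\exp h-\id=\cO(M),\qquad\|\exp h-\id-h\|_0\le CNM^2.
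\end{equation}

\subsection{Two dynamical lemmas}
\begin{Lem}\label{cent}
Let $\nu$ be a diffeomorphism of $\RR^d$ and let $E\subset\RR^d$ be open. A continuous map $K=\id+(k_1,k_2):\TT^d\times E\to\bA$ that commutes with $U_\nu$ has the form $U_\beta$.
\end{Lem}
\begin{proof}
Commutation gives $k_1\circ U_\nu^n-k_1=n(\nu(y+k_2)-\nu(y))$. The left side is bounded in $n$, so $k_2=0$ and $k_1\circ U_\nu=k_1$. Hence $k_1(\cdot,y)$ is constant when $\nu(y)$ is non-resonant, and by continuity for all $y$.
\end{proof}

The next lemma is Schwartz's argument \cite{Sch}. We include it because the curve $\Sigma$ is not assumed to be invariant.

\begin{Lem}\label{DS}
Let $K$ be a $C^2$ diffeomorphism of $\TT\times\RR$ and let $\Sigma$ be the graph of a smooth function $\gamma$. Let $P\subset\Sigma$ be a nonempty compact set with $K(P)\subset P$ that contains no periodic point of $K$. Then $P=\Sigma$, and $K$ acts minimally on $\Sigma$.
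\end{Lem}
\begin{proof}
Take a minimal set $M\subset P$. It is perfect, and $K(M)=M$. Since points of $M$ are not isolated, $DK$ maps $T\Sigma$ to $T\Sigma$ along $M$. Identify $\Sigma$ with $\TT$ and put $g(x)=\pi_1K(x,\gamma(x))$. Then $g$ is $C^2$, it is a homeomorphism of $M$, and $g'\ne0$ on $M$. So $g$ is injective, with $\log|g'|$ Lipschitz, on a neighborhood $V$ of $M$. In particular $g(V\setminus M)$ misses $M$.

Suppose that $M\ne\TT$, and let $a$ be an endpoint of a gap of $M$. The points $g^n(a)$ are distinct, and each is an endpoint of a gap $J_n$. Only finitely many gaps are not contained in $V$. After replacing $a$ by an iterate, we thus have $J_n\subset V$ and $g(J_n)=J_{n+1}$ for all $n\ge0$. Since $\sum|J_n|\le2$, the distortion of $g^n$ on $J_0$ is bounded. Hence $\sum_n|(g^n)'(a)|<\infty$.

Let $I$ be a sufficiently short closed arc centered at $a$. By this summability and induction on $n$, we have $g^n(I)\subset V$ and $|(g^n)'|\le2|(g^n)'(a)|$ on $I$ for all $n$. As $a$ is recurrent, some $g^n$ is a contraction of $I$ into itself. Its fixed point $\lim_jg^{nj}(a)$ lies in $M$, a contradiction.
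\end{proof}

\section{Periodic points and the commutativity}\label{s4}
\subsection{The setting of one step}\label{setting}
Until the end of Section \ref{s6} we assume the following.
\begin{enumerate}
\item[(H1)] $F=\Phi^{-1}\circ\cF\circ\Phi$ and $K=\Phi^{-1}\circ\cK\circ\Phi=\id+(k_1,k_2)$. Here $\Phi$ is smooth, $\|\Phi-\id\|_1\le\eta_0$, and $\Phi$ is exact symplectic in the symplectic cases.
\item[(H2)] $\delta/4\le s\le\rho\le\delta$, $\ \Phi(\bA_\rho)\subset\bA_\delta$, and $K(\bA_s)\subset\bA_\rho$.
\item[(H3)] $F=U\circ(\id+f)$, where $U=U_\nu$ and $\nu$ is admissible.
\item[(H4)] $N\ge N_*$ and $\|f\|_{0,\rho}\le\vep\le N^{-\kappa}$, where $\vep>0$. For some $r\ge3$ we have $\Lambda_rN^{2-r}\|f\|_{r,\rho}\le\vep^2$.
\end{enumerate}
The constants $\Lambda_r$ are fixed in Lemma \ref{trunc}. Put $t=N^{-1/2}$. We shall use finitely many inequalities of the forms $CN^b\vep^c\le1$, with an absolute $c>0$, and $C/N\le t$. They hold if the integer $\kappa=\kappa(d)\ge4$ and the constant $N_*$ are large enough.

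\begin{Lem}\label{trunc}
There is a vector field $u=(u_1,u_2)$ of degree at most $N$, supported in $\bA_{2\delta}$, such that
\[\|u\|_j\le B_jN^{j+1}\vep\quad(j\ge0),\qquad\|f\|_{2,\rho}\lesssim\vep,\qquad\|f-u\|_{1,\rho}\lesssim\vep^2.\]
In the symplectic cases $u=X_g$, where $g=\cO(\vep)$ has degree at most $N$ and is supported in $\bA_{2\delta}$.
\end{Lem}
\begin{proof}
If $\Lambda_r$ is large, \eqref{smooth} gives $\|f-S_Nf\|_{2,\rho}\le\vep^2$. Hence $\|f\|_{2,\rho}\le CN^2\vep\le1$. In case (A) take $u=S_Nf$.

In the symplectic cases $\id+f$ is exact symplectic. So there is a function $\sigma$ on $\bA_\rho$, vanishing at a fixed base point, with
\[d\sigma=f_1\cdot dy-f_2\cdot dx-f_2\cdot df_1.\]
Thus $\|\sigma\|_{0,\rho}\le C\vep$, $\|\sigma\|_{r,\rho}\le C_r\|f\|_{r,\rho}$ and $\|X_\sigma-f\|_{1,\rho}\le C\|f\|_{2,\rho}^2$. Take $g=S_N\sigma$. If $\Lambda_r$ is large, then $\|\sigma-g\|_{2,\rho}\le\vep^2$. The constants $B_j$ come from \eqref{smooth} and do not depend on $\nu$.
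\end{proof}

\subsection{Periodic points of low period}
Suppose that the points $(x_j,y_j)=F^j(x,y)$, $0\le j<n$, lie in $\bA_\rho$. Then
\begin{equation}\label{orb}
|y_n-y|\le Cn\vep,\qquad|x_n-x-n\nu(y)|\le Cn^2\vep.
\end{equation}
If also $n\le\vep^{-1/8}$, then
\begin{equation}\label{dorb}
|DF^n(x,y)-DU^n(x,y)|\lesssim n^4\vep\le\vep^{1/2}.
\end{equation}
Indeed, $DF(x_j,y_j)=DU(x,y)+E_j$ with $|E_j|\lesssim n\vep$, and $|DU^j|\le Cn$. Expanding the product gives the bound $Cn^3\max|E_j|$.

Call $(p,q)\in\ZZ^d\times\ZZ$ \emph{low} if $1\le q\le\vep^{-1/8}$ and
\[y_w:=\nu^{-1}(w)\in D_{s-t},\qquad\text{where }w=p/q.\]
The fraction need not be reduced. For a low pair define
\begin{align*}
\Sigma&=\{(x,y):|y-y_w|\le1/N,\ \pi_1F^q(x,y)=x+p\},\\
P&=\{z:F^q(z)=z+(p,0),\text{ and the orbit of }z\text{ lies in }\bA_\rho\}.
\end{align*}

\begin{Lem}\label{per}
The set $\Sigma$ is the graph of a smooth function $\gamma$ with $\|D\gamma\|_0\lesssim\vep^{1/2}$. The set $P$ is a nonempty compact subset of $\Sigma$, and $K(P)\subset P$. For $(x,y)\in P$,
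\begin{equation}\label{shadow}
|F^j(x,y)-(x+jw,y_w)|\le C\vep^{3/4},\qquad0\le j\le q.
\end{equation}
\end{Lem}
\begin{proof}
For $|y-y_w|\le1/N$ write $\pi_1F^q=x+q\nu(y)+R(x,y)$. By \eqref{orb} and \eqref{dorb}, $\|R\|_{C^1}\lesssim\vep^{1/2}$. The equation of $\Sigma$ is $y=\nu^{-1}(w-R(x,y)/q)$, and the contraction principle gives $\gamma$.

By \eqref{orb}, points of $P$ satisfy $|y-y_w|\le Cq\vep$. Hence $P$ is the set of points of $\Sigma$ fixed by $F^q$, and \eqref{shadow} holds. The orbit of $z\in P$ lies in $\bA_s$. So the orbit of $K(z)$ lies in $\bA_\rho$, and $K(z)\in P$.

It remains to show that $P\ne\emptyset$. Write $F^q(x,\gamma(x))=(x+p,\gamma^*(x))$. In the symplectic cases the form $(\gamma^*-\gamma)\cdot dx$ on $\TT^d$ is exact, so it has a zero.

In case (A), suppose that $\gamma^*>\gamma$ everywhere; the opposite sign is symmetric. Define $\Gamma_0=\Sigma$ and $\Gamma_{j+1}=F(\Gamma_j)-(0,\varsigma)$. For $\varsigma=0$, \eqref{dorb} shows that $\Gamma_0,\dots,\Gamma_q$ are graphs of slope less than $\eta_0/2$, and $\Gamma_q$ lies strictly above $\Gamma_0$. Both facts persist for small $\varsigma>0$.

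Let $\Gamma$ be the upper envelope of $\Gamma_0,\dots,\Gamma_{q-1}$. The map $F$ takes the region below $\Gamma_j$ onto the region below $F(\Gamma_j)$. Therefore $F(\Gamma)$ is the upper envelope of $\Gamma_1,\dots,\Gamma_q$ raised by $\varsigma$, and it is disjoint from $\Gamma$. Smoothing $\Gamma$ and applying $\Phi$ contradicts the $\eta$-intersection property.
\end{proof}

\subsection{The periodic points leave no gaps}
\begin{Lem}\label{gapA}
In case (A), for every low pair, $P=\Sigma$ and $\det DF^q$ is constant on $\Sigma$. Moreover, $|k_2|\le C/N$ on $\bA_{s-2t}$.
\end{Lem}
\begin{proof}
Since alternative (i) fails, Lemma \ref{DS} shows that $P=\Sigma$ and that $K$ is minimal on $\Sigma$. The matrices $DF^q(z)$ and $DF^q(K(z))$ are conjugate by $DK(z)$. So $\det DF^q$ is $K$-invariant on $\Sigma$, hence constant.

Now take $q=\lceil N\rceil$ and let $p$ vary. The resulting circles are $K$-invariant, so the homeomorphism $K$ preserves the annuli between consecutive ones. These annuli have height at most $C/N$ and cover $\bA_{s-2t}$.
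\end{proof}

\begin{Lem}\label{gapB}
In case (B), $|k_2|\le C\vep^{1/2}$ on $\bA_{s-t/2}$. For every low pair and every $m\in\ZZ^d$ with $0<|m|\le N$, the set $m\cdot\pi_1(P)\subset\TT$ meets every closed arc of length $\ell=1/(7N)$.
\end{Lem}
\begin{proof}
The map $K$ is $4L$-Lipschitz on $\bA_s$, so $k_1$ has oscillation at most $C$ there. Let $z=(x,y)\in\bA_{s-t/2}$ and $n\le\vep^{-1/2}$. For $j\le n$ we have $F^j(z)\in\bA_s$, and hence $F^jK(z)=KF^j(z)\in\bA_\rho$. Applying \eqref{orb} to both orbits gives
\[k_1(F^nz)-k_1(z)=n\big(\nu(y+k_2(z))-\nu(y)\big)+O(n^2\vep).\]
The choice $n=\lfloor\vep^{-1/2}\rfloor$ proves the bound on $k_2$. The choice $n=\lfloor\vep^{-1/4}\rfloor$ then gives
\begin{equation}\label{k1}
|k_1(F^nz)-k_1(z)|\le C\vep^{1/4}.
\end{equation}

Keep this second value of $n$, and let $x,x'\in\TT^d$. There is $y$ with $|y-y_w|\le C/n$ and $x+n\nu(y)=x'$ in $\TT^d$. By \eqref{orb}, $F^n(x,y)$ is within $C\vep^{1/4}$ of $(x',y_w)$. So \eqref{k1} and the Lipschitz bound give $|k_1(x,y_w)-k_1(x',y_w)|\le C\vep^{1/4}$. By \eqref{shadow}, there is then $a\in\RR^d$ with $|k_1-a|\le C\vep^{1/4}$ on $P$.

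Dirichlet's principle gives integers $1\le l\le4/\ell$ and $j$ with $|l\,m\cdot a-j|\le\ell/4$. For $z\in P$ put $\theta_i=m\cdot\pi_1K^{li}(z)-ij$. Since $K(P)\subset P$,
\[|\theta_{i+1}-\theta_i|\le\ell/4+CN^2\vep^{1/4}<\ell.\]
Suppose that $m\cdot\pi_1(P)$ misses a closed arc of length $\ell$. Then the sequence $\theta_i$ can neither enter nor jump over a lift of that arc, so it is bounded. It follows that $lm\cdot\pi_1K^i(z)-ij$ is bounded for $i\ge0$. Thus $\Phi(z)$ is a $\cK$-resonant periodic point of $\cF$, which was excluded.
\end{proof}

\begin{Lem}\label{gapC}
In case (C), $P=\Sigma$ for every low pair.
\end{Lem}
\begin{proof}
A point of $P$ lies on a $d$-torus $\Gamma$ of fixed points of $F^q$. By connectedness, the lift satisfies $F^q=\id+(p,0)$ on $\Gamma$. By the definition of $\Sigma$ and \eqref{shadow}, the set $\Gamma\cap P$ is open and closed in $\Gamma$. So $\Gamma\subset P\subset\Sigma$, and invariance of domain gives $\Gamma=\Sigma$.
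\end{proof}

\section{The linearized conjugacy equation}\label{s5}
\subsection{The resonant coefficients}
\begin{Lem}\label{res}
Let $y\in D_{s-2t}$.
\begin{enumerate}
\item In case (A), $|[u_2](y)|\lesssim\vep^{9/8}$. If $0<|m|\le N$ and $m\nu(y)\in\ZZ$, then
\[|\hat u_{2,m}(y)|+|\widehat{(\dv u)}_m(y)|\lesssim\vep^{9/8}.\]
\item In the symplectic cases, if $0<|m|\le N$ and $m\cdot\nu(y)\in\ZZ$, then $|\hat g_m(y)|\lesssim\vep^{9/8}$.
\end{enumerate}
\end{Lem}
\begin{proof}
For a low pair put
\[\langle v\rangle(x)=\frac1q\sum_{j=0}^{q-1}v(x+jw,y_w)=\sum_{m\cdot w\in\ZZ}\hat v_m(y_w)e(m\cdot x).\]
For $z\in P$ we have $\sum_{j<q}f_2(F^jz)=0$. Lemma \ref{trunc} and \eqref{shadow} therefore give
\begin{equation}\label{avg}
|\langle u_2\rangle(x)|\lesssim\vep^{7/4}\qquad\text{for }x\in\pi_1(P).
\end{equation}

(1) Here $\pi_1(P)=\TT$, so \eqref{avg} bounds every Fourier coefficient of $\langle u_2\rangle$. Also $\det DF=\det(I+Df)$, which implies
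\[\Big|\frac1q\log\det DF^q(x,\gamma(x))-\langle\dv u\rangle(x)\Big|\lesssim\vep^{7/4}.\]
The first term is constant by Lemma \ref{gapA}. So the nonconstant Fourier coefficients of $\langle\dv u\rangle$ are also $\lesssim\vep^{7/4}$. Taking $q=|m|$ and $w=\nu(y)$ proves the second assertion.

For the first, take $q=\lfloor\vep^{-1/8}\rfloor$ and choose $p$ with $|y_w-y|\le C/q$. Then use $|[u_2](y_w)|\lesssim\vep^{7/4}$ and $\|u\|_1\lesssim\vep$.

(2) Let $j=m\cdot\nu(y)$. We claim that there is a low pair such that
\begin{equation}\label{simple}
m\cdot w=j,\qquad|y_w-y|\lesssim\vep^{1/8},\qquad m'\cdot w\notin\ZZ\ \text{ if }|m'|\le N\text{ and }m'\notin\RR m.
\end{equation}
For $d=1$ take $w=j/m$. For $d\ge2$, assume that $m_d$ is the largest coordinate of $m$ in absolute value. Put $Q=\lfloor\vep^{-1/8}/N\rfloor$ and $J=(2\lceil N\rceil+1)^d+1$. For each $i<d$, let $w_i$ run over $J$ consecutive multiples of $1/Q$ next to $\nu_i(y)$, and determine $w_d$ by $m\cdot w=j$. This gives $J^{d-1}$ points, with common denominator $q=Q|m_d|\le\vep^{-1/8}$, all within $CJ/Q$ of $\nu(y)$.

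Fix $m'\notin\RR m$ with $|m'|\le N$. Then $m'\cdot w$ is an affine function of $(w_1,\dots,w_{d-1})$. Its coefficients are bounded by $2N$, and one of them is nonzero. Since $2NJ/Q<1$, it takes an integer value at most once on each grid line in the corresponding direction. So $m'$ excludes at most $J^{d-2}$ points. There are fewer than $J$ vectors $m'$, which proves the claim.

Let $m_0$ be a primitive integer vector parallel to $m$. By \eqref{simple}, $\langle g\rangle(x)=V(m_0\cdot x)$ for a trigonometric polynomial $V$ of degree at most $N$. Thus $\langle u_2\rangle=-m_0V'(m_0\cdot x)$. By \eqref{avg} and Lemma \ref{gapB} or \ref{gapC}, we have $|V'|\lesssim\vep^{7/4}$ on a set that comes within $1/(14N)$ of every point of $\TT$. Bernstein's inequality $\|V''\|_0\le2\pi N\|V'\|_0$ now gives $\|V'\|_0\lesssim\vep^{7/4}$. Hence $|\hat g_m(y_w)|\lesssim\vep^{7/4}$. Finally use \eqref{simple} and $\|g\|_1\lesssim\vep$.
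\end{proof}

\subsection{Division near the resonances}
\begin{Lem}\label{div}
Let $v=\cO(M)$ be a real function of degree at most $N$, supported in $\bA_{5\delta/2}$, with $[v]=0$. Suppose that $|\hat v_m(y)|\le\zeta$ whenever $y\in D_{s-2t}$ and $m\cdot\nu(y)\in\ZZ$. Then
\[v=\chi\circ U-\chi+R,\qquad\chi,R=\cO(N^bM),\qquad\|R\|_{0,s-3t}\lesssim\zeta.\]
The functions $\chi$ and $R$ are real, have degree at most $N$ and zero average, and their supports in $y$ lie within $C/N$ of that of $v$. If $d=1$, then $\hat R_m'(y)=0$ whenever $m\nu(y)\in\ZZ$.
\end{Lem}
\begin{proof}
Fix $0<|m|\le N$. We work in the variable $w=\nu(y)$ and put $V=\hat v_m\circ\nu^{-1}=\cO(M)$. For $j\in\ZZ$ let
\[\tau_j(w)=\frac{m\cdot w-j}{|m|},\qquad\Pi_j(w)=w-\tau_j(w)\frac m{|m|}.\]
These are the signed distance to the hyperplane $m\cdot w=j$ and the projection onto it. The hyperplanes are at least $1/N$ apart. Let $\psi$ be an even cutoff, equal to $1$ on $[-\frac18,\frac18]$ and supported in $(-\frac14,\frac14)$. Define
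\[Y=\sum_j\psi(N\tau_j)\,V\circ\Pi_j,\qquad Z=\frac{V-Y}{e(m\cdot w)-1}.\]
The terms of the sum have disjoint supports, so $Y=\cO(M)$. If $\nu^{-1}(w)\in D_{s-3t}$, the projections involved lie in $\nu(D_{s-2t})$, and so $|Y(w)|\le C\zeta$.

Where $|\tau_j|\ge1/(16N)$ for all $j$, we have $|e(m\cdot w)-1|\ge|m|/(CN)$. There the derivatives of order $r$ of $1/(e(m\cdot w)-1)$ are at most $C_rN^{r+1}$. Where $|\tau_j|<1/(8N)$ for some $j$, we have
\[Z(w)=\frac{\tau_j}{e(|m|\tau_j)-1}\int_0^1DV\Big(\Pi_j(w)+\theta\tau_j\frac m{|m|}\Big)\frac m{|m|}\,d\theta.\]
Since $\xi/(e(\xi)-1)$ is smooth for $|\xi|\le\frac18$, we obtain $Z=\cO(NM)$ in both regions.

Set $\hat\chi_m=Z\circ\nu$ and $\hat R_m=Y\circ\nu$, and sum over the at most $CN^d$ values of $m$. The constructions for $m$ and $-m$ are complex conjugate. If $d=1$, then $Y$ is constant near each point $j/m$.
\end{proof}

For a vector field $h=(h_1,h_2)$ write
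\[U^*h=DU^{-1}\,(h\circ U)=(h_1\circ U-D\nu\,h_2\circ U,\ h_2\circ U).\]

\begin{Lem}\label{lin}
There is a vector field $h=\cO(N^b\vep)$, supported in $\bA_{3\delta}$ and Hamiltonian in the symplectic cases, such that
\[\|U^*h-h-u+([u_1],0)\|_{0,s-3t}\lesssim\vep^{17/16}.\]
\end{Lem}
\begin{proof}
In the symplectic cases, Lemmas \ref{res} and \ref{div} give $g-[g]=\chi\circ U-\chi+R$. Take $h=X_\chi$. Since $U$ is symplectic and $X_{[g]}=([u_1],0)$, the expression to be estimated is $-X_R$. Now $\|R\|_{0,s-3t}\lesssim\vep^{9/8}$ and $\|R\|_2\lesssim\vep$. Interpolation gives $\|R\|_{1,s-3t}\lesssim\vep^{17/16}$.

In case (A), the same lemmas give $u_2-[u_2]=h_2\circ U-h_2+R_2$. Put
\[v=u_1-[u_1]+\nu'\,h_2\circ U.\]
Then $[v]=0$ and $v=\cO(N^b\vep)$. Let $m\ne0$ and $m\nu(y)\in\ZZ$. Differentiating the identity $\hat u_{2,m}=(e(m\nu)-1)\hat h_{2,m}+\hat R_{2,m}$ at $y$ gives $\hat u_{2,m}'=2\pi im\nu'\hat h_{2,m}$ there. Hence
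\[2\pi im\,\hat v_m(y)=2\pi im\,\hat u_{1,m}(y)+\hat u_{2,m}'(y)=\widehat{(\dv u)}_m(y).\]
So Lemmas \ref{res} and \ref{div} apply again and give $v=h_1\circ U-h_1+R_1$. The expression to be estimated is $-(R_1,\ R_2+[u_2])$, which is $\lesssim\vep^{9/8}$ on $\bA_{s-3t}$.
\end{proof}

\section{Inductive lemma and the error estimates}\label{s6}
Define
\[G=\exp h,\qquad\nu^+=\nu+[u_1],\qquad\rho^+=s-4t,\qquad s^+=s-5t.\]
In the symplectic cases $G$ is exact symplectic, and $\nu^+=\nu+\nabla[g]$ is a gradient. Write
\[G^{-1}\circ F\circ G=U_{\nu^+}\circ(\id+f^+),\qquad K^+=G^{-1}\circ K\circ G=\id+(k_1^+,k_2^+).\]
The constructions of $u$ and $h$ did not involve the numbers $\vep$ and $r$ of (H4). Thus the next proposition applies to the same $G$ and $f^+$ for every choice of these numbers allowed by (H4).

\begin{Pro}\label{step}
Under (H1)--(H4), for every $j\ge0$:
\begin{enumerate}
\item $G-\id=\cO(N^b\vep)$ and $\|\nu^+-\nu\|_j\le B_jN^{j+1}\vep$;
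\item $\|f^+\|_{0,\rho^+}\le\vep^{21/20}$;
\item $\|f^+\|_{j,\rho^+}\le C_j(\|f\|_{j,\rho}+N^j)$;
\item $|k_2^+|\le C/N$ on $\bA_{\rho^+}$, and $K^+(\bA_{s^+})\subset\bA_{\rho^+}$.
\end{enumerate}
\end{Pro}
\begin{proof}
Part (1) follows from \eqref{flow} and Lemma \ref{trunc}. Next,
\[\id+f^+=U_{-[u_1]}\circ\exp(-U^*h)\circ(\id+f)\circ\exp h.\]
On the relevant domains, each factor differs from the identity by $\lesssim\vep$ in the $C^1$ norm. With \eqref{flow} this gives, on $\bA_{\rho^+}$,
\[\big|f^+-\big(f+h-U^*h-([u_1],0)\big)\big|\lesssim\vep^2.\]
By Lemmas \ref{trunc} and \ref{lin}, $\|f^+\|_{0,\rho^+}\lesssim\vep^{17/16}$. Since $17/16>21/20$, part (2) follows.

The three factors other than $\id+f$ have the form $\id+\cO(N^b\vep)$, and $N^b\vep\le1$. So \eqref{comp} gives (3). Part (4) follows from Lemma \ref{gapA} or \ref{gapB}, because $\|G^{\pm1}-\id\|_0\le1/N$.
\end{proof}

\section{The KAM iterative scheme}\label{s7}
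\begin{proof}[Proof of Theorems \ref{A}, \ref{B} and \ref{C}]
Put $\mu=42(2\kappa+3)$. Take $N_0$ large, and let $N_{n+1}=N_n^{41/40}$. Start from
\[\Phi_0=\id,\qquad\nu_0=\omega,\qquad\rho_0=\delta,\qquad s_0=\delta/2.\]
At step $n$ we apply Proposition \ref{step} with $N=N_n$ and obtain $G_n$, $\nu_{n+1}$, $f_{n+1}$, $\rho_{n+1}$, $s_{n+1}$. We set $\Phi_{n+1}=\Phi_n\circ G_n$.

\smallskip\noindent\emph{The iteration can be continued.} We show by induction that (H1)--(H3) hold and that
\begin{equation}\label{ind}
\|f_n\|_{0,\rho_n}\le N_n^{-\kappa},\qquad\|f_n\|_{\mu,\rho_n}\le N_n^{41\mu/42}.
\end{equation}
For $n=0$ this follows from \eqref{small} and \eqref{conf}, if $\vep_0$ is small in terms of $N_0$.

Assume it up to $n$. Then (H4) holds with $\vep=N_n^{-\kappa}$ and $r=\mu$, because
\[\Lambda_\mu N_n^{2-\mu/42}=\Lambda_\mu N_n^{-2\kappa-1}\le N_n^{-2\kappa}.\]
Proposition \ref{step} gives $\|f_{n+1}\|_{0,\rho_{n+1}}\le N_{n+1}^{-\kappa}$ and
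\[\|f_{n+1}\|_{\mu,\rho_{n+1}}\le2C_\mu N_{n+1}^{40\mu/41}\le N_{n+1}^{41\mu/42}.\]
The sum $\sum_{i\le n}\|G_i-\id\|_1$ is small for large $N_0$, which gives (H1). We may assume that $5\sum_iN_i^{-1/2}\le\delta/4$. Then (H2) follows from Proposition \ref{step}(4) and the inequalities $\rho_{n+1}\le\delta/2$, $\eta_0\le\delta/8$. Finally, for $j\ge2$,
\[\|\nu_{n+1}-\omega\|_j\le B_jN_{n+1}^{j-2}\sum_{i\le n}N_i^{3-\kappa}.\]
The last sum is small for large $N_0$, so $\nu_{n+1}$ is admissible.

\smallskip\noindent\emph{Convergence in $C^\infty$.} Fix $r\ge1$ and put $\xi_n=N_n^{-r}\|f_n\|_{r,\rho_n}$. Proposition \ref{step}(3) gives $\xi_{n+1}\le C_r(\xi_n+1)N_n^{-r/40}$. So the sequence $\xi_n$ is bounded, and
\begin{equation}\label{high}
\|f_n\|_{r,\rho_n}\le C_r'N_n^{40r/41},
\end{equation}
where $C'_r$ may depend on $\cF$.

Suppose that, for some $a\ge\kappa$, we have $\|f_n\|_{0,\rho_n}\le N_n^{-a}$ for all large $n$. Choose $r>41(2a+2)$. By \eqref{high}, (H4) holds for large $n$ with this $r$ and $\vep=N_n^{-a}$. Hence
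\[\|f_{n+1}\|_{0,\rho_{n+1}}\le N_n^{-21a/20}=N_{n+1}^{-42a/41}.\]
So the assumption also holds for $42a/41$. Starting from \eqref{ind}, it holds for arbitrarily large $a$.

By Proposition \ref{step}(1), the series $\sum\|G_n-\id\|_r$ and $\sum\|\nu_{n+1}-\nu_n\|_r$ then converge for every $r$. Therefore $\Phi_n$ and $\nu_n$ converge in $C^\infty$ to diffeomorphisms $\Phi_\infty$ and $\nu_\infty$, and
\[\Phi_\infty^{-1}\circ\cF\circ\Phi_\infty=U_{\nu_\infty}\qquad\text{on }\bA_{\delta/4}.\]

\smallskip\noindent\emph{Conclusion.} By Proposition \ref{step}(4), the map $\Phi_\infty^{-1}\circ\cK\circ\Phi_\infty$ preserves $y$ on $\bA_{\delta/4}$. It commutes there with $U_{\nu_\infty}$, so Lemma \ref{cent} applies to it. The required conjugacy is
\[H(x,y)=\Phi_\infty\big(x,\nu_\infty^{-1}(\omega(y))\big).\]
Its $C^1$ distance to the identity tends to zero as $N_0\to\infty$.

If $\cK$ has no periodic point in $\bA_\delta$ in case (A), or no resonant point in case (B), then every value of $\beta$ is non-resonant. Each coordinate of $\beta$ is then a continuous function on $D$ with irrational values, so it is constant.
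\end{proof}

\section{Twist maps far from integrable}\label{s8}
\begin{proof}[Proof of Theorem \ref{D}(a)]
We use two results of Arcostanzo on twist maps without conjugate points.
\begin{itemize}
\item For every $(p,q)$ with $q\ge1$, the set $\Gamma=\{z:\cF^q(z)=z+(p,0)\}$ is a smooth invariant Lagrangian graph \cite[Proposition 3.1]{Ar1}.
\item There are global symplectic coordinates, given by a diffeomorphism isotopic to the identity, in which $\Gamma=\{y=0\}$ and
\[\cF^q(x,y)=(x+p+By+O(|y|^2),\ y+O(|y|^3)),\]
with $B$ symmetric and positive definite \cite[Proposition 1]{Ar2}.
\end{itemize}
Put $y=Y/n$. In the variables $(x,Y)$, the map $\cF^q-(p,0)$ equals $(x+BY/n,Y)+O(n^{-2})$ in $C^\mu$ on compact sets. Let $E_n$ be its $n$-th iterate. By the convergence of Euler's method, $E_n$ tends to $(x+BY,Y)$ in $C^\mu$ on compact sets.

The maps $E_n$ are exact symplectic, and their periodic points fill tori. So for large $n$, Theorem \ref{C} gives coordinates in which $E_n=(x+BY,Y)$ for $|Y|<1$. In these coordinates $\Gamma=\{Y=0\}$, because $\Gamma$ is the fixed set of the lift of $E_n$.

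Since $\cF$ preserves $\Gamma$ and commutes with $E_n$, Lemma \ref{cent} shows that $\cF=(x+\beta_0(Y),Y)$ near $\Gamma$. The relation between $\cF$ and $E_n$ gives $qn\beta_0(Y)=np+BY$. An affine change of $Y$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(b)]
We use the following facts from Aubry--Mather theory \cite{Ba,MF}.
\begin{itemize}
\item For $w=p/q$ in lowest terms, the periodic points of type $(p,q)$ of least action form a nonempty compact invariant set $M_w$. It projects injectively to $\TT$, and its orbits are minimizing.
\item The points with minimizing orbits form a closed set, and these orbits have no conjugate points.
\item Invariant graphs consist of minimizing orbits. They are ordered by rotation number and are uniformly Lipschitz on compact sets. There is at most one with rotation number $w$ if $w$ is irrational or if $M_w$ is a circle.
\end{itemize}

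We first show that $\cK$ preserves $M_w$. On $\RR^2$ write $\lambda=y\,dx$, $\cF^*\lambda-\lambda=dS$ and $\cK^*\lambda-\lambda=dW$. Here $S$ is periodic, and $W(x+1,y)-W(x,y)$ is a constant $c_1$. Commutation gives
\[S\circ\cK-S=W\circ\cF-W+c_2\]
for a constant $c_2$. Summing along an orbit, we see that $\cK$ adds the same number $pc_1+qc_2$ to the action of every periodic orbit of type $(p,q)$. It permutes these orbits, and their action has a minimum. So the number is zero, and $\cK(M_w)=M_w$.

Next, $\partial_y\pi_1\cF^q\ne0$ on $M_w$. Thus near each point of $M_w$, the equation $\pi_1\cF^q=x+p$ defines a smooth local graph containing the nearby points of $M_w$. Since $M_w$ projects injectively, a partition of unity gives a smooth graph over $\TT$ containing $M_w$. By Lemma \ref{DS}, $M_w$ is this whole graph.

The circles $M_w$ are ordered, and they leave every compact set as $w\to\pm\infty$. Suppose that a point $z$ is not in the closure of their union. Let $w_*$ be the supremum of those $w$ for which $M_w$ lies below $z$. The limits of $M_w$ as $w\uparrow w_*$ and as $w\downarrow w_*$ are invariant graphs with rotation number $w_*$, and $z$ lies strictly between them. This contradicts the uniqueness stated above.

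So the circles $M_w$ are dense in the cylinder. All orbits are therefore minimizing, and $\cF$ has no conjugate points. Its periodic tori are exactly the circles $M_w$, and part (a) linearizes $\cF$ near each of them. Since $\cK$ preserves $M_w$, Lemma \ref{cent} shows that $\cK$ has the form $U_\beta$ near $M_w$ in the same coordinates.
\end{proof}

\end{document}
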